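# A short proof that 11/9-maximin-share allocations of chores exist

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huang and Lu proved that indivisible chores with additive costs can always be allocated so that each agent bears at most 11/9 of her maximin share. We give a self-contained proof whose core takes less than a page. If their greedy algorithm failed, a count with weights 1 and 2 would single out three chores in a minimal counterexample. The first greedy bundle that meets these three chores then gives a contradiction.

## 1. Introduction

There are $n$ agents and a finite set $M$ of chores. Agent $i$ has a nonnegative additive cost function $c_i$. Her *maximin share* [4] is

$$\mu_i=\min_{(B_1,\dots,B_n)}\ \max_{j}\ c_i(B_j),$$

where the minimum is over all partitions of $M$ into $n$ parts. Parts of a partition may be empty.

**Theorem (Huang and Lu [8]).** *There is always a partition $(X_1,\dots,X_n)$ of $M$ with $c_i(X_i)\le\frac{11}{9}\mu_i$ for every agent $i$.*

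### Previous results

The factor $11/9$ improved on the factor $2$ of Aziz, Rauchecker, Schryen and Walsh [1] and the factor $4/3$ of Barman and Krishnamurthy [2]. The best factor known for all $n$ is $13/11$, due to Huang and Segal-Halevi [9]. Lin, Liu, Tao, Wu and Zhang [11] obtain $1+\varepsilon$ when $n$ is sufficiently large in terms of $\varepsilon$. Ezra and Garbuz [6] show that no factor below $31/30$ holds for all $n$.

We know of two earlier proofs that give the theorem for all $n$. Both analyse the greedy algorithm of [8].

* **The original proof [8]** transforms an optimal partition into the greedy one in $n$ rounds, using two kinds of swap. One kind can overfill a part, so the proof maintains a relaxed invariant of "good" bundles. Preserving it takes a case analysis on the size of the current part and, within one case, a further analysis on the size of a second part.
* **The proof in [9]** modifies an instance on which the algorithm fails until it becomes one on which ordinary First Fit Decreasing fails. It then needs a separate theorem on the MULTIFIT scheduling algorithm. The bound $1.22$ of Coffman, Garey and Johnson [5] suffices for $11/9$, as do the bounds $6/5$ of Friesen [7] and $13/11$ of Yue [12].

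### What is new

Our contribution is a simpler proof of the full theorem; we do not improve the constant. The proof has no relaxed invariant, no exchange that increases a cost, and no nested case analysis. It uses no outside result.

Several ingredients are known, and we reprove each in a few lines.

* The sorting reduction is due to Bouveret and Lemaître [3].
* The algorithm, the focus on the last agent, and the averaging argument for small chores are from [8].
* Condition (G) below is a variant of the "First Fit Valid" condition of [9], which also works with minimal counterexamples.
* Steps 1 and 2 adapt the domination argument of [5].

The new part is Steps 3 and 4, which replace the invariant and the case analysis of [8]. Weight arguments are classical in bin packing [10], and a similar pigeonhole count appears in the $4/3$ analysis of [2]. The observation here is that one threshold for calling a chore "heavy" does two jobs. It is low enough that counting produces an optimal part with three chores, two of them heavy. It is also high enough that replacing a heavy chore by *any* chore keeps that part within the factor $11/9$.

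## 2. Reduction to one cost function

**Scaling.** Scale each nonzero $c_i$ so that $\mu_i=9$. If $c_i=0$, every bundle meets agent $i$'s guarantee. Each agent can now partition $M$ into $n$ parts of cost at most $9$, and it suffices to give each agent cost at most $11$.

**Sorting.** We may assume that $M=\{1,\dots,m\}$ and $c_i(1)\ge\dots\ge c_i(m)$ for all $i$. Indeed, let $c_i'(j)$ be the $j$-th largest of agent $i$'s chore costs. The instance $(c_i')$ has the same shares. Given an allocation for it, take $j=m,m-1,\dots,1$ in turn, and let the agent $i$ who holds $j$ pick her cheapest remaining original chore. At that moment $j$ chores remain, so her pick costs her at most $c_i'(j)$.

**The algorithm.** In round $k=1,\dots,n$, start with $A_k=\varnothing$ and scan the unallocated chores in increasing order of index. Add the chore $x$ to $A_k$ if $c_i(A_k\cup\{x\})\le 11$ for some remaining agent $i$. After the scan, give $A_k$ to a remaining agent for whom it costs at most $11$, and remove her. Such an agent exists by construction.

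It remains to show that every chore is allocated. Let $c$ be the cost function of the agent removed last. She is present in every round, so each skipped chore would have taken the current bundle above $11$ for her. The theorem therefore follows from the next lemma.

## 3. The greedy bundles cover all chores

**Lemma.** *Let $M$ be a finite set of integers, called chores, with a nonnegative additive cost $c$ such that $c(x)\ge c(y)$ whenever $x<y$. Suppose that $M$ is partitioned into $n\ge0$ **bins**, each of cost at most $9$. Let $A_1,\dots,A_n$ be disjoint subsets of $M$, called **bundles**, such that for every $k$,*

$$c(\{a\in A_k: a<x\})+c(x)>11\qquad\text{for all } x\in M\setminus(A_1\cup\dots\cup A_k). \tag{G}$$

*Then the bundles cover $M$.*

**Proof.** Take a counterexample with $n+|M|$ minimal. Then $M\neq\varnothing$, so $n\ge1$. Let $\ell$ be the first uncovered chore, and put $s=c(\ell)$. Deleting all chores after $\ell$ preserves the hypotheses. By minimality, $\ell$ is the last chore. Hence it is the only uncovered chore, and every chore costs at least $s$.

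By (G) with $x=\ell$, every bundle costs more than $11-s$. The $n$ bundles together cost at most $9n$, so

$$s>2.$$

For $A,B\subseteq M$, say that $A$ *dominates* $B$ if, for every $x$, the set $A$ contains at least as many chores $\le x$ as $B$ does. Equivalently, for each $j\le|B|$, the $j$-th chore of $A$ exists and comes no later than the $j$-th chore of $B$.

**Step 1. No bundle dominates a bin.**

Suppose that a bundle $A$ dominates a bin $B$. Taking complements, $M\setminus B$ dominates $M\setminus A$. For each $j\le|M\setminus A|$, put the $j$-th chore of $M\setminus A$ in the place of the $j$-th chore of $M\setminus B$, which costs at least as much. This packs $M\setminus A$ into $n-1$ bins of cost at most $9$. The other $n-1$ bundles, in their original order, satisfy (G) on $M\setminus A$ and miss $\ell$. This contradicts minimality.

**Step 2. Every chore costs at most $9-2s$, and hence less than $5$.**

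Let $e$ be the first chore. Since $c(e)\le9$, condition (G) gives $e\in A_1$. By Step 1, the bin of $e$ is not $\{e\}$. If it were a pair $\{e,x\}$, then $c(e)+c(x)\le9$, so (G) would force $A_1$ to contain a second chore $\le x$. Then $A_1$ would dominate the pair. So the bin of $e$ has at least three chores, and $c(e)\le9-2s$.

**Step 3. Some bin is $B=\{x,y,z\}$ with $x<y<z$ and $c(x),c(y)>5-s$.**

Call a chore *heavy* if it costs more than $5-s$, a positive number by Step 2. Give heavy chores weight $2$ and all other chores weight $1$. By Step 2, each chore costs at most $5-s$ times its weight. So a set of weight at most $3$ costs at most

$$3(5-s)<11-s.$$

Every bundle therefore has weight at least $4$. Counting $\ell$, the total weight exceeds $4n$, so some bin $B$ has weight at least $5$.

Since $5s>9$, this bin has at most four chores, so one of them is heavy. Since $(5-s)+3s>9$, it then has at most three chores. To reach weight $5$, it must have exactly three, of which the first two are heavy.

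**Step 4. The first bundle that meets $B$ gives a contradiction.**

Let $A$ be this bundle. It exists because only $\ell$ is uncovered. Let $p<q$ be the first two chores that lie in no bundle before $A$. All of $B$ avoids those bundles, so $p\le x$ and $q\le y$. By Step 2, $c(p)+c(q)<10$, so (G) forces $p,q\in A$.

The bundle $A$ contains no third chore $\le z$, because otherwise it would dominate $B$. In particular $z\notin A$, and (G) gives

$$c(p)+c(q)+c(z)>11.$$

But $A$ meets $B$, so one of $p,q$ equals $x$ or $y$. Thus $\{p,q,z\}$ is obtained from $B$ by replacing one heavy chore with some chore, possibly itself. By Step 2,

$$c(p)+c(q)+c(z)<9-(5-s)+(9-2s)=13-s<11.$$

This contradiction proves the lemma, and with it the theorem. ∎

## 4. Remark

The only property of the algorithm used in Section 3 is (G), and (G) still holds if the agents use thresholds larger than $11$. So, in the original units, the algorithm allocates every chore of a sorted instance for any thresholds $\tau_i\ge\frac{11}{9}\mu_i$. This recovers the monotonicity lemma of [8], which allows the algorithm to be run with upper estimates of the shares.
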